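\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{The Exact Geodesic Fr\'echet Distance Between Two Curves\\ Bounding a Simple Polygon in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two polygonal curves that bound a simple polygon can be compared by their geodesic Fr\'echet distance, in which the distance between two points is the length of a shortest path inside the polygon. The known exact algorithms for this problem take at least quadratic time. Van der Horst, van Kreveld, Ophelders and Speckmann~(2025) gave a near-linear time $(1+\eps)$-approximation, and asked whether the exact distance can be computed in strongly subquadratic time.

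We show that near-linear time suffices. For curves with $n$ and $m \leq n$ vertices, we compute the exact distance and an optimal matching deterministically in $\bigO(n \log m \log n)$ time and linear space. To this end, we reduce the problem to finding a monotone path through a Monge matrix whose largest entry is as small as possible, and we find such a path while inspecting only $\bigO(n \log m)$ entries. The method also applies to curves that cover only part of the boundary, to the $L_1$-geodesic distance, and to the discrete Fr\'echet distance between two paths along a face of a planar graph.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves by traversing them simultaneously and recording the largest distance between the two moving points. Alt and Godau~\cite{AG} compute it in $\bigO(nm \log nm)$ time for polygonal curves in $\mathbb{R}^d$ with $n$ and $m$ vertices. For curves of equal size, later work has removed only logarithmic factors; see Chan and Hair~\cite{CH} for the latest bounds. Bringmann~\cite{Bri} showed that a strongly subquadratic algorithm would solve CNF-SAT exponentially faster than brute force. The same holds for curves on a line and for every approximation factor below three~\cite{BOS}.

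Larger constant factors are attainable. Cheng, Huang and Zhang~\cite{CHZ} reach the factor $7+\eps$ in strongly subquadratic time, and van der Horst and Ophelders~\cite{HO} reach $3+\eps$, also for geodesic distances in a simple polygon. Huang, Wang and Zhang~\cite{HWZ} obtain a constant factor, depending on $\eps$ and the dimension, in $\bigO((n+m)^{1+\eps})$ time. For arbitrary curves in a simple polygon with $k$ vertices, Cook and Wenk~\cite{CW} compute the exact geodesic Fr\'echet distance in $\bigO(k + N^2 \log kN \log N)$ expected time, where $N = n+m$.

More is possible if the two curves form the boundary of the polygon. Efrat et al.~\cite{EGHMM} studied this case for its use in morphing. They gave an exact $\bigO(N^2 \log^2 N)$-time algorithm and an $\bigO(N \log N)$-time $2$-approximation. Van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS} lowered the factor to $1+\eps$, with running time $\bigO(\frac1\eps (n + m\log n) \log nm \log\frac1\eps)$. For the $L_1$-geodesic distance, the same authors~\cite{HKOS1} gave an exact $\bigO(N \log^4 N)$-time algorithm. For the Euclidean geodesic distance, they posed the existence of an exact strongly subquadratic algorithm as an open problem~\cite[Section~5]{HKOS}.

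\paragraph{Organization and results.}
We solve this problem with a deterministic exact algorithm that runs in $\bigO(N \log \min\{n,m\} \log N)$ time. For $n = \Theta(m)$, this is the bound of~\cite{HKOS} with both the error and the dependence on $\eps$ removed. (If $m$ is much smaller than $n$ and $\eps$ is constant, their bound is lower than ours, by a factor of at most $\bigO(\log m)$.) We make no general position assumptions.

Section~\ref{sec:outline} states the main theorem and outlines the algorithm. Section~\ref{sec:reduction} reduces the geometric problem to a bottleneck path problem in a Monge matrix, and Section~\ref{sec:monge} solves that problem for arbitrary Monge matrices. The separated one-dimensional curves treated by Bringmann and K\"unnemann~\cite{BK} and in~\cite{HKOS} correspond to the special case of matrices with entries $a_i + b_j$.

Appendix~\ref{app:l1} proves the same time bound for the $L_1$-geodesic distance, which improves on~\cite{HKOS1} by two logarithmic factors. Appendix~\ref{app:discrete} treats the discrete Fr\'echet distance.

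\paragraph{Preliminaries.}
Let $P$ be a simple polygon with $k$ vertices, and let $d(p,q)$ be the length of a shortest path in $P$ from $p$ to $q$. The curves $R \colon [1,n] \to \partial P$ and $B \colon [1,m] \to \partial P$, with $n,m \geq 2$, are simple, interior-disjoint chains of edges of $P$. One runs clockwise and the other counter-clockwise. Integer parameters correspond to vertices, and the curves are linear in between. If $R(1) = B(1)$ and $R(n) = B(m)$, then the curves \emph{bound} $P$ and $k = n+m-2$, but we do not require this. We write
\[
 D(x,y) = d(R(x),B(y))
\]
for points $(x,y)$ of the \emph{parameter space} $[1,n] \times [1,m]$.

A \emph{matching} is a continuous path from $(1,1)$ to $(n,m)$ in the parameter space along which neither coordinate decreases. Its \emph{cost} is the maximum of $D$ on the path. The \emph{geodesic Fr\'echet distance} $\dF(R,B)$ is the infimum of these costs, and a matching that attains it is a \emph{Fr\'echet matching}.

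Like earlier work, we use the real RAM with square roots. We need one geometric data structure, which builds on that of Guibas and Hershberger~\cite{GH}.

\begin{lemma}[Cook and Wenk~\cite{CW}]\label{lem:oracle}
After preprocessing $P$ in $\bigO(k)$ time, the geodesic distance from a query point to a query point or segment in $P$, and the point of the segment that attains it, can be computed in $\bigO(\log k)$ time.
\end{lemma}

We index matrices like the parameter space: $M(i,j)$ is the entry in column $i$ and row $j$, with columns numbered from left to right and rows from bottom to top. The matrix is \emph{Monge} if
\begin{equation}\label{eq:monge}
 M(i,j) + M(i',j') \leq M(i,j') + M(i',j) \qquad \text{for all } i \leq i' \text{ and } j \leq j'.
\end{equation}
A \emph{staircase} is a sequence of positions $(i,j)$ in which every step goes one column to the right or one row up. Its \emph{cost} is the largest entry that it visits. We let $\opt(M)$ be the minimum cost of a staircase from the bottom-left to the top-right position, and call such a staircase \emph{optimal} if it has this cost.

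\section{Algorithmic outline}\label{sec:outline}

Our main result is the following.

\begin{theorem}\label{thm:main}
The distance $\dF(R,B)$ and a Fr\'echet matching can be computed deterministically in
\[
 \bigO\big(k + (n+m) \log \min\{n,m\} \log k\big)
\]
time and $\bigO(k)$ space. In particular, if $R$ and $B$ bound $P$ and $m \leq n$, the running time is $\bigO(n \log m \log n)$.
\end{theorem}

\paragraph{The reduction.}
Two geodesics that join $R$ to $B$ in opposite orders must meet, so $D$ satisfies the inequality~\eqref{eq:monge}. We form a Monge matrix $M$ with a column for every vertex and edge of $R$, and a row for every vertex and edge of $B$, such that $\opt(M) = \dF(R,B)$. The matrix is never stored. Each entry is computed on demand in $\bigO(\log k)$ time.

\paragraph{The recursion.}
We compute $\opt(M)$ directly, without searching over a decision parameter. A subproblem consists of a \emph{slab} of consecutive rows and one column $i$. It asks for the cheapest staircase that crosses the slab from bottom to top and visits column $i$ on the way. What we do depends on where column $i$ has its extreme entries within the slab.

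If its smallest entry lies in an interior row, we cut the slab at that row, and the answer is the \emph{maximum} of the answers for the two parts. If its largest entry lies in an interior row, we cut there, and the answer is the \emph{minimum} of the two answers. Otherwise the extremes lie in the bottom and top rows. Then the answer for column $i$ is the answer for a neighboring column, clamped to the interval between these two extremes. So we slide sideways until the slab can be cut or the answer is immediate.

Every cut uses up an interior row, which bounds the number of subproblems by twice the number of rows. A slide may pass many columns, but we can find its end and compose all of its clamps by inspecting logarithmically many entries. Once $\opt(M)$ is known, a greedy sweep produces an optimal staircase.

\section{Exact geodesic Fr\'echet distance}\label{sec:reduction}

\subsection{Properties of the distance function}

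We use two standard properties of $D$. The first also underlies matrix searching in simple polygons~\cite{HS}.

\begin{lemma}\label{lem:crossing}
If $x \leq x'$ and $y \leq y'$, then $D(x,y) + D(x',y') \leq D(x,y') + D(x',y)$.
\end{lemma}
\begin{proof}
The points $R(x)$, $R(x')$, $B(y')$, $B(y)$ appear on $\partial P$ in this cyclic order, where consecutive points may coincide. Hence a shortest path from $R(x)$ to $B(y')$ meets a shortest path from $R(x')$ to $B(y)$. Exchanging their parts after a common point gives a path from $R(x)$ to $B(y)$ and a path from $R(x')$ to $B(y')$, with the same total length.
\end{proof}

\begin{lemma}\label{lem:convex}
The function $D$ is convex on every square $[a,a+1] \times [b,b+1]$ of the parameter space with integers $a$ and $b$.
\end{lemma}
\begin{proof}
Triangulate $P$. Let $e_1,\dots,e_r$ be the diagonals that separate the triangle incident to the edge $R([a,a+1])$ from the triangle incident to $B([b,b+1])$, in order. Every path between the two edges meets $e_1,\dots,e_r$ in this order. Conversely, a polygonal path $R(x),p_1,\dots,p_r,B(y)$ with $p_i \in e_i$ lies in $P$, because consecutive points share a triangle. Thus $D(x,y)$ is the minimum length of such a path. This length is a convex function of $(x,y,p_1,\dots,p_r)$, and minimizing over the convex set $e_1 \times \dots \times e_r$ preserves convexity.
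\end{proof}

\subsection{A Monge matrix for the parameter space}

For an integer $a$, let $I_{2a-1} = \{a\}$ and $I_{2a} = [a,a+1]$. For $1 \leq i \leq 2n-1$ and $1 \leq j \leq 2m-1$, let
\[
 M_0(i,j) = \min\{D(x,y) : x \in I_i,\ y \in I_j\}.
\]
We call the position $(i,j)$ a \emph{corner}, a \emph{side} or a \emph{cell} if zero, one or two of its indices are even. Lemma~\ref{lem:oracle} gives the entries of corners and sides. The entry of a cell is a distance between two edges, and we replace it by a value that is easier to compute. We set $M(i,j) = M_0(i,j)$ for corners and sides, and for cells we set
\begin{equation}\label{eq:cell}
 M(i,j) = \min_{\sigma \in \{-1,1\}} \big( M_0(i+\sigma,j) + M_0(i,j+\sigma) - M_0(i+\sigma,j+\sigma) \big).
\end{equation}

\begin{lemma}\label{lem:matrix}
The matrix $M$ is Monge. Moreover, replacing an odd index by an adjacent even index never increases an entry of $M$.
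\end{lemma}
\begin{proof}
We first show that $M_0$ is Monge. Let $i < i'$ and $j < j'$, and let $M_0(i,j')$ and $M_0(i',j)$ be attained at $(x,y')$ and $(x',y)$. Then $x \leq x'$ and $y \leq y'$, so Lemma~\ref{lem:crossing} gives
\[
 M_0(i,j) + M_0(i',j') \leq D(x,y) + D(x',y') \leq M_0(i,j') + M_0(i',j).
\]
In particular, both terms in~\eqref{eq:cell} are at least $M_0(i,j)$, so $M \geq M_0$.

By summation, it suffices to verify~\eqref{eq:monge} for $M$ when $i' = i+1$ and $j' = j+1$. Exactly one of the four positions is then a cell. If the cell occurs on the left-hand side, the inequality holds by~\eqref{eq:cell}. If it occurs on the right-hand side, the inequality follows from the one for $M_0$ and from $M \geq M_0$.

For the second claim, the entry of a side is at most that of an adjacent corner, since it is a minimum over a larger set. Using this in~\eqref{eq:cell} shows that the term for $\sigma$ is at most $M(i+\sigma,j)$ and at most $M(i,j+\sigma)$. So the entry of a cell is at most that of each of its four sides.
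\end{proof}

Next we show that $M$ determines the Fr\'echet distance. Matchings through the closest points of vertex--edge pairs were used before in~\cite[Section~3]{HKOS}, and for general curves in~\cite{HRR}.

\begin{lemma}\label{lem:equal}
We have $\dF(R,B) = \opt(M)$. An optimal staircase can be turned into a Fr\'echet matching with $\bigO(n+m)$ queries to the structure of Lemma~\ref{lem:oracle}.
\end{lemma}
\begin{proof}
Consider a matching of cost $\delta$. Map each of its points to the position $(i,j)$ with the smallest set $I_i \times I_j$ that contains the point. The positions obtained form a sequence from $(1,1)$ to $(2n-1,2m-1)$ in which both indices are non-decreasing and take every value. So each step is $(1,0)$, $(0,1)$ or $(1,1)$.

Corners and sides in the sequence have entries at most $\delta$. If a cell occurs, then the matching meets the boundary of the corresponding square. One of the four sides then has an entry at most $\delta$, and by Lemma~\ref{lem:matrix} so does the cell. Finally, in a step from $(i,j)$ to $(i+1,j+1)$ we insert $(i+1,j)$ if $i$ is odd, and $(i,j+1)$ if $i$ is even. The inserted entry is at most $\delta$, again by Lemma~\ref{lem:matrix}. Hence $\opt(M) \leq \delta$.

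Conversely, consider an optimal staircase. Represent each corner and side $(i,j)$ on it by the leftmost or lowest point of $I_i \times I_j$ that minimizes $D$, and skip the cells. Two consecutive representatives belong to a corner and an adjacent side, or to the sides through which the staircase enters and leaves a cell. In both cases they lie in a common unit square. By Lemma~\ref{lem:convex}, we have $D \leq \opt(M)$ on the segment between them.

It remains to check that no coordinate decreases along such a segment. This is immediate unless the staircase enters and leaves a cell through opposite sides. By symmetry, let these be the bottom and top sides, with representatives $(x,b)$ and $(x',b+1)$. If $x' < x$, then $D(x',b) > D(x,b)$ by the choice of $x$. Lemma~\ref{lem:crossing} then gives $D(x',b+1) > D(x,b+1)$, contradicting the choice of $x'$. So the segments form a matching of cost at most $\opt(M)$.
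\end{proof}

\subsection{The exact algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume $m \leq n$. We build the structure of Lemma~\ref{lem:oracle} in $\bigO(k)$ time. Any entry of $M$ can then be evaluated with $\bigO(1)$ queries, in $\bigO(\log k)$ time. Since $M$ is Monge and $n \leq k$, Theorem~\ref{thm:monge} below yields an optimal staircase in $\bigO(n \log m \log k)$ time and $\bigO(n)$ additional space. Lemma~\ref{lem:equal} turns it into a Fr\'echet matching in $\bigO(n \log k)$ time.
\end{proof}

\section{Monge matrices and optimal staircases}\label{sec:monge}

In this section $M$ is an arbitrary Monge matrix with $w$ columns and $h$ rows. We often argue \emph{by rotation}: the map $(i,j) \mapsto (w+1-i,h+1-j)$ preserves~\eqref{eq:monge}, and it maps staircases to staircases traversed backwards.

Section~\ref{sub:reroute} shows how to modify staircases without raising their cost, and Section~\ref{sub:recurrences} derives the recurrences described in the outline. Section~\ref{sub:search} implements a single slide. We compute $\opt(M)$ in Section~\ref{sub:cost} and an optimal staircase in Section~\ref{sub:construct}.

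\subsection{Rerouting staircases}\label{sub:reroute}

The first lemma is a matrix form of the nearest neighbor shortcuts in~\cite[Section~3.1]{HKOS}.

\begin{lemma}\label{lem:project}
Let $\pi$ be a staircase from $(i_0,j_0)$ to $(i_1,j_1)$. Let $i \leq i_1$ and $j \geq j_1$ be such that $M(i,j) \leq M(p,j)$ for all $i \leq p \leq i_1$. Replace every position $(p,q)$ of $\pi$ by $(\min\{p,i\},q)$ and remove repetitions. The result is a staircase from $(\min\{i_0,i\},j_0)$ to $(i,j_1)$ that costs no more than $\pi$.
\end{lemma}
\begin{proof}
Only the cost needs an argument. If $(p,q)$ is moved, then $i < p \leq i_1$ and $q \leq j$. By~\eqref{eq:monge}, we have $M(p,q) - M(i,q) \geq M(p,j) - M(i,j) \geq 0$.
\end{proof}

It follows that two staircases can be joined even if the first ends to the right of where the second starts.

\begin{lemma}\label{lem:splice}
Let $\pi_1$ be a staircase from $(i_0,s)$ to $(i_1,j)$ and $\pi_2$ a staircase from $(i_2,j)$ to $(i_3,t)$, both of cost at most $\delta$. If $i_2 \leq i_1+1$, then there is a staircase of cost at most $\delta$ from some $(i_0',s)$ with $i_0' \leq i_0$ to some $(i_3',t)$ with $i_3' \geq i_3$.
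\end{lemma}
\begin{proof}
If $i_2 = i_1+1$, concatenate $\pi_1$ and $\pi_2$. Otherwise, choose $i$ to minimize $M(i,j)$ over $i_2 \leq i \leq i_1$. Lemma~\ref{lem:project} turns $\pi_1$ into a staircase from $(\min\{i_0,i\},s)$ to $(i,j)$. By rotation, it turns $\pi_2$ into a staircase from $(i,j)$ to $(\max\{i_3,i\},t)$. Join these at $(i,j)$.
\end{proof}

\subsection{Recurrences for slabs}\label{sub:recurrences}

The \emph{slab} $[s,t]$ consists of the rows $s,\dots,t$, and the rows strictly between $s$ and $t$ are its \emph{interior} rows. For columns $i \leq i'$, let $C_{s,t}(i,i')$ be the minimum cost of a staircase that starts in row $s$, ends in row $t$, and visits columns $i$ and $i'$. The last condition says that it starts in a column at most $i$ and ends in a column at least $i'$. We abbreviate $C_{s,t}(i) = C_{s,t}(i,i)$. These values are $\infty$ if a column index is $0$ or $w+1$.

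\paragraph{Cutting a slab.}
We first cut at a smallest entry. The case $i' = i$ extends the observation that separated one-dimensional curves can be matched through their closest pair~\cite[Section~4.1]{HKOS}.

\begin{lemma}\label{lem:mincut}
Let $s \leq j \leq t$, and let $i$ and $i' \in \{i,i+1\}$ be columns. Suppose that $M(i',j)$ is a smallest entry of column $i'$ in $[s,j]$, and that $M(i,j)$ is a smallest entry of column $i$ in $[j,t]$. Then
\[
 C_{s,t}(i,i') = \max\{C_{s,j}(i),\, C_{j,t}(i')\}.
\]
\end{lemma}
\begin{proof}
A staircase for $C_{s,j}(i)$ ends in a column at least $i$, and one for $C_{j,t}(i')$ starts in a column at most $i' \leq i+1$. Lemma~\ref{lem:splice} joins them into a staircase for $C_{s,t}(i,i')$. This proves ``$\leq$''.

For ``$\geq$'', let $\pi$ be a staircase of cost $\delta$ for $C_{s,t}(i,i')$. We show that $C_{j,t}(i') \leq \delta$; the bound $C_{s,j}(i) \leq \delta$ then follows by rotation. Let $(p,j)$ be the first position of $\pi$ in row $j$, and let $\pi'$ be the part of $\pi$ from there on. If $p \leq i'$, then $\pi'$ visits column $i'$ and we are done. Otherwise, for every column $p'$ with $i' \leq p' < p$, the staircase $\pi$ contains a position $(p',q)$ with $s \leq q \leq j$. By~\eqref{eq:monge},
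\[
 M(p',j) - M(p',q) \leq M(i',j) - M(i',q) \leq 0,
\]
so $M(p',j) \leq \delta$. We can therefore prepend $(i',j),\dots,(p-1,j)$ to $\pi'$.
\end{proof}

\begin{lemma}\label{lem:maxcut}
Let $s \leq j \leq t$. If $M(i,j)$ is a largest entry of column $i$ in $[s,t]$, then
\[
 C_{s,t}(i) = \min\{C_{s,j}(i),\, C_{j,t}(i)\}.
\]
\end{lemma}
\begin{proof}
A staircase for $C_{s,t}(i)$ visits column $i$ in $[s,j]$ or in $[j,t]$. Its part in that slab proves ``$\geq$''.

For ``$\leq$'', take a staircase for $C_{s,j}(i)$. It ends in a position $(p,j)$ with $p \geq i$. For $j \leq q \leq t$, inequality~\eqref{eq:monge} gives $M(p,q) - M(p,j) \leq M(i,q) - M(i,j) \leq 0$. So the staircase extends straight up to row $t$ at no extra cost, and $C_{s,t}(i) \leq C_{s,j}(i)$. By rotation, $C_{s,t}(i) \leq C_{j,t}(i)$ as well.
\end{proof}

\paragraph{Sliding through a slab.}
Fix a slab $[s,t]$ with $s < t$. Column $i$ is \emph{rising} if
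\[
 M(i,s) \leq M(i,j) \leq M(i,t) \qquad \text{for all } s \leq j \leq t,
\]
and \emph{falling} if the reverse inequalities hold. A constant column is both, and rotation exchanges the two notions. A column that is neither rising nor falling is \emph{mixed}. A mixed column has an entry that does not lie between $M(i,s)$ and $M(i,t)$. Hence it has a smallest or a largest entry in an interior row, and Lemma~\ref{lem:mincut} (with $i' = i$) or Lemma~\ref{lem:maxcut} cuts the slab at that row.

By~\eqref{eq:monge}, for fixed rows $j \leq j'$ the inequality $M(i,j) \leq M(i,j')$ holds for a prefix of the columns $i$, and $M(i,j) \geq M(i,j')$ holds for a suffix. So the rising columns form a prefix $1,\dots,\rho$, where possibly $\rho = 0$, and the falling columns form a suffix. Let $\varphi$ be the first falling column after $\rho$, or $w+1$ if there is none. The mixed columns are those strictly between $\rho$ and $\varphi$.

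To \emph{clamp} a value $\lambda$ to a closed interval is to replace it by the nearest point of the interval; the value $\infty$ is replaced by the upper endpoint. Let $\gamma_i$ be the function that clamps to the interval with endpoints $M(i,s)$ and $M(i,t)$.

\begin{lemma}\label{lem:slide}
If column $i$ is rising, then
\[
 C_{s,t}(i) = \gamma_i\big(C_{s,t}(i+1)\big) = \gamma_i\big(C_{s,t}(i,i+1)\big).
\]
If column $i$ is falling, then $C_{s,t}(i) = \gamma_i\big(C_{s,t}(i-1)\big) = \gamma_i\big(C_{s,t}(i-1,i)\big)$.
\end{lemma}
\begin{proof}
By rotation, we may assume that column $i$ is rising. A staircase for $C_{s,t}(i)$ visits column $i+1$ or ends in $(i,t)$, and the staircase straight up column $i$ costs exactly $M(i,t)$. Therefore
\[
 C_{s,t}(i) = \min\{M(i,t),\, C_{s,t}(i,i+1)\}.
\]
Every staircase in the slab that visits column $i$ costs at least $M(i,s)$. A staircase for $C_{s,t}(i+1)$ that misses column $i$ starts in $(i+1,s)$, and we can prepend $(i,s)$ to it. Therefore
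\[
 C_{s,t}(i,i+1) = \max\{M(i,s),\, C_{s,t}(i+1)\}.
\]
Both identities also hold for $i = w$. The claim follows, since $\gamma_i(\lambda) = \min\{M(i,t), \max\{M(i,s), \lambda\}\}$.
\end{proof}

Thus we slide to the right through rising columns and to the left through falling columns. If there are no mixed columns, then columns $\rho$ and $\varphi$ refer to each other. The next lemma handles this case.

\begin{lemma}\label{lem:turn}
Suppose that column $i$ is rising and column $i+1$ is falling.
\begin{enumerate}
\item[(a)] If $t = s+1$, then $C_{s,t}(i,i+1) = \min_{j \in \{s,t\}} \max\{M(i,j), M(i+1,j)\}$.
\item[(b)] If $t > s+1$ and $j$ minimizes $M(i,j)$ over the interior rows, then
\[
 C_{s,t}(i,i+1) = \max\{C_{s,j}(i),\, C_{j,t}(i+1)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A staircase for $C_{s,t}(i,i+1)$ contains $(i,j)$ and $(i+1,j)$ for some $j \in \{s,t\}$, which proves ``$\geq$''. Conversely, for $j = s$ we complete these two positions to a staircase by appending $(i+1,t)$, and for $j = t$ by prepending $(i,s)$. Neither raises the cost, as $M(i+1,t) \leq M(i+1,s)$ and $M(i,s) \leq M(i,t)$.

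(b) We check the conditions of Lemma~\ref{lem:mincut} with $i' = i+1$. As column $i$ is rising, $M(i,j) \leq M(i,t)$, so $M(i,j)$ is a smallest entry of column $i$ in $[j,t]$. As column $i+1$ is falling, $M(i+1,j) \leq M(i+1,s)$. For $s < q < j$, inequality~\eqref{eq:monge} gives $M(i+1,j) - M(i+1,q) \leq M(i,j) - M(i,q) \leq 0$. So $M(i+1,j)$ is a smallest entry of column $i+1$ in $[s,j]$.
\end{proof}

\subsection{Data structures for sliding}\label{sub:search}

We measure running times in \emph{probes}. A probe consists of $\bigO(1)$ evaluations of entries and $\bigO(\log wh)$ further time.

The \emph{row tree} is a balanced binary tree whose leaves are the rows, in order. We identify a node with the set of rows below it. Every slab is the disjoint union of $\bigO(\log h)$ nodes, its \emph{canonical nodes}. For a node $v$ and a column $i$, let $\lo_v(i)$ and $\hi_v(i)$ be the minimum and the maximum of $M(i,j)$ over $j \in v$. The \emph{column tree} is defined in the same way, with rows and columns exchanged. The following is a simple variant of the envelope trees of Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS}; see also~\cite{GMW}.

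\begin{lemma}\label{lem:trees}
With $\bigO(h \log w + w \log h)$ probes, we can build a structure of size $\bigO(w+h)$ that reports $\lo_v(i)$ and $\hi_v(i)$, and rows that attain them, in one probe. The same holds for the column tree.
\end{lemma}
\begin{proof}
Transposition preserves~\eqref{eq:monge}, so we consider only the row tree. Let $u$ and $u'$ be the children of a node, where $u$ contains the lower rows. We claim that $\lo_{u'}(i) - \lo_u(i)$ and $\hi_{u'}(i) - \hi_u(i)$ are non-increasing in $i$. Let $i < i'$. If row $j$ attains $\lo_u(i')$ and row $j'$ attains $\lo_{u'}(i)$, then
\[
 \lo_u(i) + \lo_{u'}(i') \leq M(i,j) + M(i',j') \leq M(i,j') + M(i',j) = \lo_{u'}(i) + \lo_u(i').
\]
If instead $j$ attains $\hi_u(i)$ and $j'$ attains $\hi_{u'}(i')$, then
\[
 \hi_u(i) + \hi_{u'}(i') = M(i,j) + M(i',j') \leq M(i,j') + M(i',j) \leq \hi_{u'}(i) + \hi_u(i').
\]
This proves the claim.

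For each of the two differences, the node stores the first column in which it is non-positive, or $w+1$. Comparing $i$ with these indices tells us which child contains a minimum and which contains a maximum of column $i$. A query thus walks down to a leaf without evaluating any entry, and evaluates one entry there. We compute the stored indices bottom-up by binary search, with $\bigO(\log w)$ probes per node.
\end{proof}

\paragraph{Finding the end of a slide.}
Testing whether a column is rising takes $\bigO(\log h)$ probes, so a binary search for $\rho$ would take $\bigO(\log h \log w)$ probes. We save a logarithmic factor by interleaving the searches for the canonical nodes. The bound in the next lemma is due to Gao, Guibas, Kirkpatrick, Laaser and Saxe~\cite{GGKLS}; we include a proof for the queries that we use.

\begin{lemma}\label{lem:hidden}
The minimum $z^*$ of unknown integers $z_1,\dots,z_K \in \{0,\dots,w\}$ can be found with $\bigO(K + \log w)$ queries of the form ``is $z_r \geq c$?'' and as many other operations.
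\end{lemma}
\begin{proof}
Let $\ell$ be the least integer with $2^\ell > w$. We use intervals of integers whose sizes are powers of two. Each has a lower and an upper half, and both halves of a singleton are the singleton itself. We maintain a list of pairs $(r,U)$, with distinct indices $r$ and intervals $U$, such that:
\begin{enumerate}
\item[(i)] every interval except the first is a half of the one before it;
\item[(ii)] every pair $(r,U)$ satisfies $z_r \geq \min U$ and $z^* \leq \max U$;
\item[(iii)] $z^* = z_r$ for some index $r$ in the list.
\end{enumerate}
Initially, the $r$-th pair is $(r,\{0,\dots,2^{\ell+K-r}-1\})$ for $r = 1,\dots,K$.

In each step, let $(r,U)$ be the first pair and $(r',U')$ the last. If $z_r < \min U'$, then $z_r < z_{r'}$ by (ii), and we delete the last pair. Otherwise, let $U''$ be the upper half of $U'$ if $z_r$ is at least the minimum of that half, and the lower half if not. We append $(r,U'')$ and delete the first pair. Here $z_r \geq \min U''$ in both cases. Also $z^* \leq \max U''$, because $\max U'' = \max U'$ in the first case and $z_r \leq \max U''$ in the second. So both kinds of step preserve (i)--(iii).

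There are at most $K-1$ steps of the first kind, and they do not change the first interval. Each step of the second kind replaces the first interval by one of its halves. After $\ell+K-1$ such steps, all intervals are the same singleton, which is $\{z^*\}$ by (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:ends}
Given a slab $[s,t]$, we can compute $\rho$ and $\varphi$ with $\bigO(\log wh)$ probes.
\end{lemma}
\begin{proof}
Column $i$ is rising if and only if $M(i,s) \leq \lo_v(i)$ and $\hi_v(i) \leq M(i,t)$ for every canonical node $v$ of the slab. Each of these $K = \bigO(\log h)$ conditions is a conjunction of inequalities $M(i,j) \leq M(i,j')$ with $j \leq j'$, so it holds for a prefix of the columns. Let $z_r$ be the length of the prefix for the $r$-th condition. Then $\rho = \min_r z_r$, and one probe decides whether $z_r \geq c$. Lemma~\ref{lem:hidden} gives $\rho$. By rotation we obtain the suffix of falling columns, and hence $\varphi$.
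\end{proof}

\paragraph{Composing the clamps.}
The effect of an entire slide depends only on rows $s$ and $t$, so we can read it from the column tree.

\begin{lemma}\label{lem:clamps}
Given a slab $[s,t]$, a value $\lambda$ and a column $i \leq \rho$, we can compute $(\gamma_i \circ \gamma_{i+1} \circ \dots \circ \gamma_\rho)(\lambda)$ with $\bigO(\log wh)$ probes. The same holds for $(\gamma_i \circ \gamma_{i-1} \circ \dots \circ \gamma_\varphi)(\lambda)$ if $i \geq \varphi$.
\end{lemma}
\begin{proof}
We prove the first statement; the second follows by rotation. Let $A$ and $A'$ be closed intervals. If they intersect, then clamping to $A'$ and then to $A$ is the same as clamping to $A \cap A'$. If they are disjoint, then the result is always the endpoint of $A$ nearest to $A'$.

Write $A_p = [M(p,s), M(p,t)]$ for $i \leq p \leq \rho$. Let $p \leq \rho$ be the last column for which $A = A_i \cap \dots \cap A_p$ is non-empty. By induction, $\gamma_i \circ \dots \circ \gamma_p$ clamps to $A$. If $p = \rho$, the answer is $\lambda$ clamped to $A$. Otherwise it is the endpoint of $A$ nearest to $A_{p+1}$.

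It remains to find $p$ and $A$. For a node of the column tree within $[i,\rho]$, the intersection of its intervals is determined by its maximum in row $s$ and its minimum in row $t$, which take one probe. We go through the canonical nodes of $[i,\rho]$ from left to right and maintain the intersection so far. If a node would make it empty, we descend from that node. At each level, we move to the left child if it would make the intersection empty; otherwise we include the left child and move to the right child. The descent ends at the leaf $p+1$. In total this takes $\bigO(\log w)$ probes.
\end{proof}

\subsection{Computing the optimal cost}\label{sub:cost}

The following procedure computes $C_{s,t}(i)$ for $s < t$ and $1 \leq i \leq w$.
\begin{enumerate}
\item Compute $\rho$ and $\varphi$. Set $z = \rho+1$ if $i \leq \rho$, set $z = \varphi-1$ if $i \geq \varphi$, and set $z = i$ otherwise.
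\item Compute a value $\lambda$ as follows.
\begin{enumerate}
\item If $z \in \{0,w+1\}$, then set $\lambda = C_{s,t}(z) = \infty$.
\item If column $z$ is mixed, then find an interior row $j$ in which it has a smallest or a largest entry of the slab. Compute $C_{s,j}(z)$ and $C_{j,t}(z)$ recursively, and obtain $\lambda = C_{s,t}(z)$ from Lemma~\ref{lem:mincut} or Lemma~\ref{lem:maxcut}.
\item In the remaining case, $\varphi = \rho+1$ and $1 \leq \rho < w$. Obtain $\lambda = C_{s,t}(\rho,\varphi)$ from Lemma~\ref{lem:turn}, with two recursive calls if $t > s+1$.
\end{enumerate}
\item Return $(\gamma_i \circ \dots \circ \gamma_\rho)(\lambda)$ if $i \leq \rho$, return $(\gamma_i \circ \dots \circ \gamma_\varphi)(\lambda)$ if $i \geq \varphi$, and return $\lambda$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:procedure}
Given the structure of Lemma~\ref{lem:trees}, the procedure computes $C_{s,t}(i)$ with $\bigO((t-s)\log wh)$ probes.
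\end{lemma}
\begin{proof}
A call makes either no recursive calls, or one on $[s,j]$ and one on $[j,t]$ for an interior row $j$. By induction on $t-s$, there are at most $2(t-s)-1$ calls in total, and $\lambda$ has the value stated in Step~2.

If column $i$ is mixed, then $\lambda = C_{s,t}(i)$. If $i \leq \rho$, then $\lambda$ is $C_{s,t}(\rho+1)$ or $C_{s,t}(\rho,\rho+1)$. In both cases Lemma~\ref{lem:slide} gives $C_{s,t}(\rho) = \gamma_\rho(\lambda)$. Applying that lemma to the columns $\rho-1,\dots,i$ shows that Step~3 returns $C_{s,t}(i)$. The case $i \geq \varphi$ is analogous.

Steps~1 and~3 take $\bigO(\log wh)$ probes by Lemmas~\ref{lem:ends} and~\ref{lem:clamps}. In Step~2, the row $j$ is found from the minimum and the maximum of one column over the interior rows. The canonical nodes of $[s+1,t-1]$ give these with $\bigO(\log h)$ probes.
\end{proof}

\begin{lemma}\label{lem:cost}
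If $2 \leq h \leq w$, then we can compute $\opt(M)$ with $\bigO(w \log h)$ probes.
\end{lemma}
\begin{proof}
Let $L$ be larger than the difference between any two entries. Add a row $h+1$ with $M(i,h+1) = M(i,h)+L$ for $i < w$, and $M(w,h+1) = M(w,h)$. The difference between the top two rows is non-increasing in $i$, so the extended matrix is Monge. We need not compute $L$: the algorithm only compares entries, and the outcomes do not depend on its value.

A staircase for $C_{1,h+1}(1)$ starts in $(1,1)$. It avoids the raised entries, which exceed all other entries, precisely if it ends with the step from $(w,h)$ to $(w,h+1)$. Hence $C_{1,h+1}(1) = \opt(M)$. By Lemmas~\ref{lem:trees} and~\ref{lem:procedure}, computing this value takes $\bigO(w \log h + h \log w) = \bigO(w \log h)$ probes.
\end{proof}

\subsection{Constructing the staircase}\label{sub:construct}

\begin{lemma}\label{lem:greedy}
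Given $\delta = \opt(M)$ and the structure of Lemma~\ref{lem:trees}, we can compute the turning points of an optimal staircase with $\bigO(h \log w)$ probes.
\end{lemma}
\begin{proof}
Call a position \emph{free} if its entry is at most $\delta$, and \emph{reachable} if a staircase of free positions leads to it from $(1,1)$. A \emph{run} is a maximal sequence of consecutive free positions in a row. As $(w,h)$ is reachable, every row $j$ has a rightmost reachable position $(x_j,j)$, and $x_h = w$. We construct a free staircase $\pi_j$ from $(1,1)$ to $(x_j,j)$ for $j = 1,\dots,h$. The staircase $\pi_1$ is the run that contains $(1,1)$.

Given $\pi_j$, let $i \leq x_j$ be the last column for which $(i,j+1)$ is free. It exists, because every free staircase from $(1,1)$ that enters row $j+1$ does so in a column at most $x_j$. We have $M(i,j+1) \leq \delta < M(p,j+1)$ for all $i < p \leq x_j$. So Lemma~\ref{lem:project}, applied with row $j+1$, turns $\pi_j$ into a free staircase from $(1,1)$ to $(i,j)$. We extend it to $(i,j+1)$ and then to the right end of that run. Every free staircase from $(1,1)$ that enters row $j+1$ does so in a column at most $i$, so none gets further to the right in this row. Thus we have found $\pi_{j+1}$.

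The column $i$ and the end of the run are found with $\bigO(\log w)$ probes, by scanning the column tree as in Lemma~\ref{lem:clamps}. We store the current staircase as a stack of its turning points. An update pops those to the right of column $i$ and changes or pushes $\bigO(1)$ others, so all updates together take $\bigO(h)$ time.
\end{proof}

The trees, the recursion and the stack use $\bigO(w+h)$ space. Lemmas~\ref{lem:cost} and~\ref{lem:greedy} therefore give:

\begin{theorem}\label{thm:monge}
Let $M$ be a Monge matrix with $w$ columns and $h$ rows, where $2 \leq h \leq w$, and suppose that any entry can be evaluated in time $\tau$. We can compute $\opt(M)$ and an optimal staircase deterministically with $\bigO(w \log h)$ evaluations, in $\bigO((\tau + \log w)\, w \log h)$ time and $\bigO(w)$ space.
\end{theorem}

\section{Conclusion}

The geodesic Fr\'echet distance between two oppositely oriented curves on the boundary of a simple polygon can be computed exactly in near-linear time. The polygon enters the argument only through the crossing inequality, the convexity of $D$ on unit squares, and vertex--edge distance queries.

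We have not shown that the running time is optimal. For curves that bound the polygon, it exceeds the trivial linear lower bound by up to two logarithmic factors. One comes from the distance queries and the other from searching the matrix. If an optimal staircase in a Monge matrix can be found with $\bigO(w+h)$ probes, as its row minima can~\cite{SMAWK}, then the time drops to the $\bigO(N \log N)$ of the $2$-approximation in~\cite{EGHMM}. We leave this question open.

\appendix

\section{The $L_1$-geodesic Fr\'echet distance}\label{app:l1}

Suppose that paths in $P$ are measured by their $L_1$-length. For this setting, the algorithm of~\cite{HKOS1} takes $\bigO(k \log nm + (n+m)(\log^2 nm \log k + \log^4 nm))$ time.

\begin{theorem}
The $L_1$-geodesic Fr\'echet distance between $R$ and $B$, and a matching that attains it, can be computed in $\bigO(k + (n+m) \log\min\{n,m\} \log k)$ time.
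\end{theorem}
\begin{proof}
The proofs in Section~\ref{sec:reduction} are valid for every norm, so we only need a replacement for Lemma~\ref{lem:oracle}. Bae and Wang~\cite{BW} report the $L_1$-geodesic distance between two points in $\bigO(\log k)$ time, after $\bigO(k)$ preprocessing time. We show that $\bigO(1)$ such queries give the first point of an edge that is closest to a given point $p$.

Parameterize the edge as $e(x) = e(0) + x\,(\Delta_1,\Delta_2)$ for $x \in [0,1]$, and let $f(x)$ be the distance from $p$ to $e(x)$. In our queries $p$ is a vertex of the other curve, so $f$ is convex by Lemma~\ref{lem:convex}. The Euclidean shortest path from $p$ to $e(x)$ also has minimum $L_1$-length~\cite{HSn}. On each of finitely many intervals of $x$, this path has a fixed last vertex $a$ before $e(x)$, so that $f(x) - \|e(x)-a\|_1$ is constant. Hence $f$ is piecewise linear, with slopes among the four numbers $\pm\Delta_1 \pm \Delta_2$.

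Suppose that the slopes of $f$ on $[\alpha,\beta]$ are among $\sigma_1 < \dots < \sigma_r$, where $r \geq 2$. Let $\ell_1$ be the line with slope $\sigma_1$ through $(\alpha,f(\alpha))$, and $\ell_r$ the line with slope $\sigma_r$ through $(\beta,f(\beta))$. Both bound $f$ from below on $[\alpha,\beta]$, so they meet at some $x \in [\alpha,\beta]$. By convexity, a piece of $f$ with slope $\sigma_r$ lies on $\ell_r$. Since $\ell_r < \ell_1 \leq f$ on $[\alpha,x)$, there is no such piece in $[\alpha,x]$. Likewise, there is no piece with slope $\sigma_1$ in $[x,\beta]$. We recurse on the two intervals, each with $r-1$ possible slopes. This divides $[0,1]$ into at most eight intervals on which $f$ is linear, and the first minimizer of $f$ is one of their endpoints.
\end{proof}

\section{The discrete Fr\'echet distance}\label{app:discrete}

Let $D$ now be the matrix of distances between two sequences of $n$ and $m$ points, where $2 \leq m \leq n$. A \emph{coupling} is a sequence of positions from $(1,1)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. The \emph{discrete Fr\'echet distance} is the minimum, over all couplings, of the largest entry visited.

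\begin{theorem}\label{thm:discrete}
If $D$ is Monge and any entry can be evaluated in time $\tau$, then the discrete Fr\'echet distance can be computed in $\bigO((\tau + \log n)\, n \log m)$ time.
\end{theorem}
\begin{proof}
Define $M_0$ as in Section~\ref{sec:reduction}, but with $I_{2a} = \{a,a+1\}$. Each entry is a minimum of at most four entries of $D$, and $M_0$ is Monge by the proof of Lemma~\ref{lem:matrix}. By Theorem~\ref{thm:monge}, it suffices to show that $\opt(M_0)$ is the discrete Fr\'echet distance.

Given a coupling, replace each step from $(a,b)$ to $(a',b')$ by a staircase from $(2a-1,2b-1)$ through $(a+a'-1,b+b'-1)$ to $(2a'-1,2b'-1)$. For each position $(i,j)$ of this staircase, the set $I_i \times I_j$ contains $(a,b)$ or $(a',b')$. So the cost does not increase. Conversely, given an optimal staircase in $M_0$, choose representatives as in the proof of Lemma~\ref{lem:equal}. As shown there, consecutive representatives lie in a common unit square and no coordinate decreases. After removing repetitions, they form a coupling of cost at most $\opt(M_0)$.
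\end{proof}

For example, consider an undirected plane graph with $k$ vertices and non-negative edge weights, and a face bounded by a simple cycle. Let $R$ and $B$ be disjoint paths that run along this cycle in opposite directions. Their distance matrix is Monge by the proof of Lemma~\ref{lem:crossing}. Klein's structure~\cite{Kle} reports the distance from any vertex of the face to any other vertex in $\bigO(\log k)$ time, after $\bigO(k \log k)$ preprocessing time. Theorem~\ref{thm:discrete} thus gives the discrete Fr\'echet distance between $R$ and $B$ in $\bigO((k + n \log m) \log k)$ time. For arbitrary paths in a weighted planar graph, a strongly subquadratic algorithm would refute the Orthogonal Vectors Hypothesis~\cite{DHR}.

\end{document}
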